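\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Sl}{Corollary}
\newtheorem{Zam}{Remark}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}\newcommand{\PP}{\mathcal P}
\newcommand{\ee}{\mathrm e}
\newcommand{\bv}{\mathbf v}\newcommand{\bu}{\mathbf u}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}
\title{The second term in the mean value of Frobenius numbers with three arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For positive integers with $(a,b,c)=1$, let $f(a,b,c)$ be the largest integer that is not of the form $xa+yb+zc$ with positive integers $x,y,z$. Thus $f(a,b,c)-a-b-c$ is the Frobenius number; see \cite{RA} for background. Ustinov \cite{U1} showed that the mean of $f$ is $\frac8\pi\sqrt{abc}$, with relative error $O(a^{-1/6+\varepsilon})$ when $a$ is fixed and $b,c$ range over intervals of length comparable to $a$. He conjectured a better estimate for the average over all three arguments. Put
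$$
F(A,B,C)=\sum_{\substack{a\le A,\ b\le B,\ c\le C\\(a,b,c)=1}}f(a,b,c),\qquad
G(A,B,C)=\sum_{\substack{a\le A,\ b\le B,\ c\le C\\(a,b,c)=1}}\frac8\pi\sqrt{abc}.
$$
That conjecture was proved by Frolenkov \cite{Fr}.

\begin{Th}[Frolenkov]\label{T1}
For fixed $x_1,x_2,x_3,\varepsilon>0$,
$$N^{-9/2}(F-G)(x_1N,x_2N,x_3N)\ll N^{-1/2+\varepsilon}.$$
\end{Th}

I know of no later improvement. Related work concerns the means of other invariants of the semigroup \cite{Vo} and the limit distribution of $f/\sqrt{abc}$ \cite{U2,Ma,Li}.

We shall see that $F-G$ has a main term of its own. Define
\begin{gather*}
h(x)=x\sum_{k\ge x}\frac1{k^2},\qquad
D_{B,C}(p)=\int_0^ph\Big(\frac qB\Big)h\Big(\frac{p-q}C\Big)dq+\frac B4h\Big(\frac pC\Big)+\frac C4h\Big(\frac pB\Big),\\
J(A;B,C)=\int_0^\infty\Big(h\Big(\frac pA\Big)\frac{D_{B,C}(p)}p-1\Big)dp,\\
\CC(A,B,C)=\frac{ABC}{\zeta(2)^2}\big(J(A;B,C)+J(B;C,A)+J(C;A,B)\big).
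\end{gather*}
The improper integral converges, and $\CC$ is homogeneous of degree $4$. From now on $A,B,C\ge1$ and $N=\max(A,B,C)\ge3$. The main results are the following.

\begin{Th}\label{T2}
There is an absolute constant $K$ such that, uniformly in $A,B,C$,
$$F-G=\CC(A,B,C)+O\big(\sqrt{ABC}\,N^2\log^KN\big).$$
\end{Th}

\begin{Th}\label{T3}
There is an absolute constant $c_0>0$ such that, uniformly in $A,B,C$,
$$F-G=\CC(A,B,C)+O\Big(N^{7/2}\exp\big(-c_0(\log N)^{3/5}(\log\log N)^{-1/5}\big)\Big).$$
If $\zeta(s)$ has no zeros in some half-plane $\Re s>\theta_0$ with $\theta_0<1$, then the remainder is $O(N^{7/2-c_1})$ for some $c_1=c_1(\theta_0)>0$.
\end{Th}

The hypothesis of the last assertion is the main theorem of the preprint \cite{OA}, with $\theta_0=7/8$. Nothing else below depends on it.

\begin{Sl}\label{C1}
The left-hand side in Theorem \ref{T1} equals $\CC(x_1,x_2,x_3)N^{-1/2}+o(N^{-1})$. Moreover,
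$$F(A,B,C)=\frac{64}{27\pi\zeta(3)}(ABC)^{3/2}+\CC(A,B,C)+O(N^{7/2}),$$
and here $O$ cannot be replaced by $o$, even for $A=B=C$.
\end{Sl}

\begin{Zam}\label{R1}
We show in the Appendix that $\CC(1,1,1)<-0.08$. So the exponent $1/2$ in Theorem \ref{T1} is exact, and the $\varepsilon$ can be removed. We also show that, for $A\ge B\ge C$,
$$\CC(A,B,C)=\frac{A^2BC}{2\zeta(2)^2}\Big(\log\frac AB+O(1)\Big).$$
Thus the second term is positive for long boxes. The remainder in Theorem \ref{T2} is $o(A^2BC)$ as soon as $BC\ge A\log^{2K+1}A$.
\end{Zam}

I have not determined the true order of the remainder in Theorem \ref{T3}, and I have not computed $c_1$. Analogy with the divisor problem suggests $N^{13/4+\varepsilon}$, but this is only a guess.

The term $\CC$ comes from triples satisfying a short linear relation. We treat $f$ as a covering radius, following Kannan \cite{Ka} and Marklof \cite{Ma}. Lemma \ref{cusp} is a form of R{\o}dseth's formula \cite{Ro}. Fixing $a$ and summing over a lattice of pairs $(b,c)$ is Ustinov's device \cite{U1}, and summing over $a$ in progressions is the basis of \cite{Fr}. To pass the order $N^{7/2}$ we use Hecke operators and Poisson summation over $3\times2$ matrices, sorted by rank.

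\section{Auxiliary statements and notation}

The letters $K$ and $c_0$ denote large and small positive absolute constants, which may change from line to line. We write $\LL=\log N$, $\ee(x)=e^{2\pi ix}$ and $\langle x\rangle=1+|x|$. The Dirac measure is $\delta_0$. An asterisk restricts a sum to primitive vectors. We may assume that $N$ is large.

Let $\DD\in[2,N^{1/1000}]$ be a number such that
\begin{equation}\label{mob}
\Big|\sum_{n\le x}\frac{\mu(n)}n\Big|\le\frac1\DD\qquad\text{for all }x\ge N^{1/1000}.
\end{equation}
By the Vinogradov--Korobov zero-free region \cite{Wa} we may take $\DD=\exp(c_0\LL^{3/5}(\log\LL)^{-1/5})$. If $\zeta$ has a zero-free half-plane as in Theorem \ref{T3}, we may take a fixed positive power of $N$.

\emph{Lattices.} On the plane $\Pi=\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$ put
$$\|\xi\|=\max|\xi_i|,\qquad\xi\wedge\eta=\xi_2\eta_3-\xi_3\eta_2,\qquad d\xi=d\xi_2d\xi_3 .$$
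Then $|\xi\wedge\eta|\le\|\xi\|\|\eta\|$. Let $X$ be the space of unimodular lattices in $\Pi$, and $X_P$ the set of those whose non-zero vectors have norm at least $1/P$. The mean of a function $\phi$ on $X$ is $\bar\phi$. For $w=(w_1,w_2,w_3)=(a,b,c)$ and $v\perp w$ put
$$v_w=\frac{(av_1,bv_2,cv_3)}{\sqrt{abc}}\in\Pi,\qquad L_w=\{v_w:v\in\Z^3,\ v\cdot w=0\}.$$
If $v\times u=w$, then $v_w\wedge u_w=1$. Hence $L_w\in X$ for primitive $w$.

\emph{Weights.} A \emph{block} is a product $W=W_1(a)W_2(b)W_3(c)$, where $W_i$ is supported in $[A_i,4A_i]$ with $1/16\le A_i\le2N$, has variation $O(1)$, and has Lipschitz constant $N^{O(1)}$. We put $\Delta=\sqrt{A_1A_2A_3}$. The block has \emph{width} $\kappa\in[1/N,3]$ if $W_3$ is supported in an interval of length $\kappa A_3$. Every block has width $3$. M\"obius inversion gives
\begin{equation}\label{prim}
\sums_wW(w)\sqrt{abc}=\frac1{\zeta(3)}\int W\sqrt{abc}\,dw+O(\Delta N^2).
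\end{equation}
We shall study the sums
$$S(\phi,W)=\sums_wW(w)\sqrt{abc}\,\phi(L_w),\qquad E(\phi,W)=S(\phi-\bar\phi,W).$$

\emph{Tame functions.} A function is \emph{tame} if it is Lipschitz and semialgebraic, and is described by polynomials of bounded degree. The number of these polynomials is its \emph{complexity}. Along an algebraic arc of bounded degree, a tame function and its first partial derivatives are piecewise monotone, and the number of pieces is polynomial in the complexity \cite{BPR}. So their variations are bounded in terms of their suprema. All implied constants depend polynomially on the complexity, which is bounded unless we say otherwise.

We apply Poisson summation only to compactly supported functions with Lipschitz constant $N^{O(1)}$. Convolution with a bump of width $N^{-K}$ changes our sums and line integrals negligibly. We therefore drop frequencies above $N^{O(1)}$ without comment.

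\begin{Le}\label{KH}
Let $g=W_2(b)W_3(c)g_0(b,c)$, where $W_2,W_3$ are factors of a block of width $\kappa$. Suppose that $g_0$ is tame, is bounded by $V_0$, and has Lipschitz constant $V_1$ in the variables $(b/A_2,c/A_3)$. Then
$$\hat g(y_2,y_3)\ll(V_0+\kappa V_1)\min(A_2,|y_2|^{-1})\min(A_3,|y_3|^{-1}).$$
\end{Le}
\begin{proof}
The masses of $g$, $\partial_bg$, $\partial_cg$ are $O(V_0A_2A_3)$, $O(V_0A_3)$, $O(V_0A_2)$. The variation in $b$ of $\partial_cg$ is $\ll V_0|W_3'|+V_1|W_3|/A_3$, so the mass of $\partial_b\partial_cg$ is $O(V_0+\kappa V_1)$. Now integrate by parts.
\end{proof}

\begin{Le}\label{div}
Let $X_i,Y_i\le N^{O(1)}$. The sum of $\tau(|x_1y_1-x_2y_2|)$ over the integers $|x_i|\le X_i$, $|y_i|\le Y_i$ with $x_1y_1\ne x_2y_2$ is $\ll\LL^K\prod_i(1+X_i)(1+Y_i)$.
\end{Le}
\begin{proof}
If a variable vanishes, use $\tau(xy)\le\tau(x)\tau(y)$. Otherwise suppose that $X_1Y_1\ge X_2Y_2$. Fix $x_2,y_2$, and apply Cauchy's inequality to $\sum\tau(|n|)\tau(|n-x_2y_2|)$ over $0<|n|\le X_1Y_1$.
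\end{proof}

Let $T_n\phi(L)=\sum\phi(L'/\sqrt n)$, summed over the sublattices $L'\subset L$ of index $n$. Let $T_n^*$ be the same sum restricted to cyclic $L/L'$.

\begin{Le}\label{hecke}
Let $P\ge2$, let $\phi$ be supported in $X_P$, and let $L\in X_P$.

{\rm(a)} If $\phi$ and its Lipschitz constant are bounded by $P$, then $T_n\phi(L)=\sigma(n)\bar\phi+O(P^Kn^{1-c_0})$.

{\rm(b)} If the derivatives of $\phi$ up to a sufficiently large fixed order are bounded by $P$, then for every interval $I\subset[1,x]$,
$$\sum_{a\in I}\frac{\varphi(a)}aT_a^*(\phi-\bar\phi)(L)\ll P^K(|I|+x^{7/8}).$$
\end{Le}
\begin{proof}
For smooth $\phi$, expand $\phi-\bar\phi$ in Hecke cusp forms and Eisenstein series of all even weights $k$ \cite[\S4]{DFI}. We may insert any fixed power of $k$ and of the spectral parameter $t$: the expansion still converges absolutely at $L$, with total $O(P^K)$. The eigenvalue of $T_n$ is $\sqrt n\lambda(n)$, where $|\lambda(n)|\le\tau(n)n^\theta$ and $\theta=7/64$ \cite{KS}. This proves (a) for smooth $\phi$ with exponent $5/8$. The Lipschitz case follows by smoothing at scale $n^{-c_0}$.

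For (b) we use Landau's estimate
\begin{equation}\label{landau}
\sum_{n\le y}\lambda(n)=\mathcal R(y)+O(\langle t\rangle^Ky^{3/8}).
\end{equation}
Here $\mathcal R=0$ for cusp forms, and $\mathcal R(y)=\sum_\pm\zeta(1\pm2it)y^{1\pm it}/(1\pm it)$ for Eisenstein series. The classical proof \cite[\S12.2]{Ti} gives the polynomial dependence on $t$, as follows. Perron's formula at height $T$ has error $\langle t\rangle^Ky^{1+\theta+\varepsilon}/T$. On the line $\Re s=-\varepsilon$ use the functional equation and the Rankin--Selberg bound. Estimate trivially up to height $(2+|t|)^2$, and use Stirling's formula and the second derivative test beyond it. This gives $\langle t\rangle^KT^{1/2+2\varepsilon}$. Take $T=y^{2(1+\theta)/3}$, and note that $(1+\theta)/3<3/8$.

Put $T(s)=\sum T_nn^{-s}$. The Hecke relations and $T^*_{p^j}=T_{p^j}-T_{p^{j-2}}$ give
$$\sum_a\frac{\varphi(a)}aT_a^*a^{-s}=\frac{T(s)}{T(s+1)}.$$
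So $\varphi(a)a^{-3/2}T_a^*$ has eigenvalue $\sum_{nd=a}\lambda(n)\lambda^{-1}(d)/d$, where the Dirichlet inverse satisfies $\lambda^{-1}(d)\ll d^{\theta+\varepsilon}$. Insert \eqref{landau} and complete the sum over $d$ in the main term. We get
$$\sum_{a\le y}\frac{\varphi(a)}{a^{3/2}}T_a^*(\phi-\bar\phi)(L)=\int_0^y\mathfrak e(y')\,dy'+O(P^Ky^{3/8}),$$
where $\mathfrak e(y)$ is a constant multiple of
$$\sum_k\int_{\Re s=1/2}\Big(\int_X\phi\,E_{-k}(\cdot,1-s)\Big)E_k(L,s)\frac{\zeta(2s)}{\zeta(2s+1)}y^{s-1/2}ds .$$
The pole of $\zeta(1\pm2it)$ at $t=0$ is harmless, because $E_k(L,1/2)=0$.

The function $\zeta(2s)E_k(L,s)$ is an Epstein zeta function. In $0\le\Re s\le1$ it is holomorphic and polynomially bounded in $s,k,P$, apart from a pole at $s=1$ when $k=0$. We may therefore move the contour to $\Re s=0$. The pole of $E_0(\cdot,1-s)$ at $s=0$ is cancelled by the zero of $1/\zeta(2s+1)$. Hence $\mathfrak e(y)\ll P^Ky^{-1/2}$, and partial summation gives (b).
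\end{proof}

\section{On the covering radius}

For a lattice $L\subset\Pi$, call $t\in\R^3$ \emph{empty} if no $\xi\in L$ satisfies $\xi_i<t_i$ for all $i$. Put
$$\rho(L)=\max\{t_1+t_2+t_3:\ t\text{ is empty}\}.$$
This is the covering radius of $L$ with respect to a triangle. It is locally Lipschitz, and it is invariant under permutations of the coordinates.

\begin{Le}\label{cov}
We have $f(w)=\sqrt{abc}\,\rho(L_w)$. On the set of bases of norm at most $P$, the function $\rho$ is piecewise linear. Its pieces are among $P^K$ linear forms with integer coefficients $O(P^K)$.
\end{Le}
\begin{proof}
For $t\in\Z^3$, the integer $t\cdot w$ has no positive representation exactly when $(at_1,bt_2,ct_3)$ is empty for $\sqrt{abc}\,L_w$. Rounding a real $t$ up preserves emptiness. This proves the formula.

A maximal empty triangle has a lattice point $\xi^{(i)}$ on its $i$-th side, so $\rho=\sum_i\xi^{(i)}_i$. After a translation these three points have norm $O(P)$. This and the continuity of $\rho$ prove the second assertion.
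\end{proof}

\begin{Le}\label{cusp}
Let $L$ have a basis $\xi,\eta$ with $\xi\wedge\eta=1$ and $\xi=(p,-q,-r)$, where $q,r\ge0$ and $p\le1$. Put $x=\{\eta_1/\xi_1\}$. Then
$$\rho(L)=\frac1p+p-\min\big(qx,\,r(1-x)\big).$$
\end{Le}
\begin{proof}
The points of $L$ are $k(0,1/p,-1/p)+s\xi$ with $k\in\Z$ and $s\equiv kx\pmod1$. Checking $k<0$, $k=0$, $k=1$ and $k\ge2$ in turn, we see that $(p,\,1/p-qx,\,0)$ and $(px,\,1/p+q(1-x),\,0)$ are empty. This gives the lower bound.

Conversely, let $t$ be empty, and let $s_k$ be the largest $s\equiv kx$ with $sp<t_1$. For each $k$, either $t_2\le k/p-s_kq$ or $t_3\le-k/p-s_kr$. The first fails as $k\to-\infty$, and the second as $k\to+\infty$. So for some $k$ the second holds at $k$ and the first at $k+1$. Add these two inequalities to $t_1\le p(\min(s_k,s_{k+1})+1)$, and use $s_{k+1}-s_k\in\{x,x-1\}$.
\end{proof}

\section{Extraction of the density}

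A \emph{test function} of scale $\delta\in[N^{-3},2]$ and index $j$ is a tame function $\Phi(\xi,x)$ on $\Pi\times\R/\Z$, supported where $\delta\le\|\xi\|\le4\delta$ and $|\xi_j|\ge\|\xi\|/3$. Let $V_0$ bound $|\Phi|$, and let $V_1\ge V_0$ bound its Lipschitz constant in the variables $(\xi/\delta,x)$. Put $V=V_0+\kappa V_1$ and
$$\Phi^\sharp(L)=\sums_{\xi\in L}\Phi(\xi,\eta_j/\xi_j)\qquad(\eta\in L,\ \xi\wedge\eta=1).$$
Let $\Phi_n(\xi)$ be the Fourier coefficients of $\Phi$ in $x$. By Siegel's formula, $\Phi^\sharp$ has mean $\zeta(2)^{-1}\int\Phi_0\,d\xi$. For a function $\Psi$ on $\Pi$ define the \emph{density}
$$\PP(\Psi,W)=\frac1{\zeta(2)}\sums_{v\in\Z^3}I(v),\qquad
I(v)=\int W(w)\sqrt{abc}\,\Psi(v_w)\,\delta_0(v\cdot w)\,dw .$$

\begin{Le}\label{dens}
Let $W$ be a block of width $\kappa$, and let $j\ne3$ or $\kappa=3$. Then
$$S(\Phi^\sharp,W)=\PP(\Phi_0,W)+O(V\Delta N^2\LL^K).$$
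If $\Phi$ does not depend on $x$, the remainder is $O(\delta^2V\Delta N^2\LL^K)$.
\end{Le}
\begin{proof}
By symmetry we may take $j=2$. Put $U_i=\delta\Delta/A_i$. Only vectors $v$ with $v_i\ll U_i$ and $|v_2|\asymp U_2$ contribute to either side. Since $(0,v_2,0)$ is not orthogonal to $w$, we may assume that
\begin{equation}\label{U}
U_2\gg1,\qquad U_1+U_3\gg1 .
\end{equation}
Note that $U_1U_2=\delta^2A_3$, and cyclically.

The sum $S$ runs over pairs $v\in\Z^3$, $u\in\Z^3/\Z v$ for which $w=v\times u$ is primitive. Write $v=(v_1,\bv)$ and $u=(u_1,\bu)$, so that $a=\bv\wedge\bu$ and $x=u_2/v_2$.

\emph{1. Summation over $u_1$.} Fix $\bv$ and $\bu\bmod\bv$, and let $\Lambda$ be the lattice they span. Primitivity forces $\Z^2/\Lambda$ to be cyclic. As $v_1,u_1$ vary, $t=(b,c)$ runs through $a\Lambda^*$, where $\Lambda^*$ is the dual lattice. For $a=dq$ put $\Lambda_q=\Lambda+q\Z^2$. This lattice has index $q$, and $a^{-1}\Lambda_q$ is dual to $a\Lambda^*\cap d\Z^2$. Hence
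\begin{equation}\label{poisson}
\sum_{\substack{t\in a\Lambda^*\\(a,b,c)=1}}g(t)=\sum_{dq=a}\frac{\mu(d)}{ad}\sum_{m\in\Lambda_q}\hat g(m/a).
\end{equation}
We apply this to $g=W\sqrt{abc}\,\Phi(\xi,x)$, where $(\xi_2,\xi_3)=(bv_2,cv_3)/\sqrt{abc}$. By Lemma \ref{KH},
\begin{equation}\label{ghat}
\hat g(m/a)\ll V\Delta\,\omega_2(m_2)\omega_3(m_3),\qquad\omega_i(y)=\min(A_i,A_1/|y|).
\end{equation}

Fix $\bv$ and a frequency $m$ not parallel to it. Let $\Lambda'$ be a lattice containing both, in which $\bv$ is $l$ times a primitive vector. The number of sublattices $\Lambda\subset\Lambda'$ of index $d$ in which $\bv$ is primitive is at most $l$, and it is zero unless $l\mid d$. Since $d$ lies in a range of the form $[d_0,4d_0]$, the weights $1/(ad)$ of the terms with $\Lambda_q=\Lambda'$ add up to $O(1/A_1)$.

Let $\gamma$ be the greatest common divisor of the coordinates of $m$ and $\bv$, and put $n=|m\wedge\bv|/\gamma^2$. The lattices $\Lambda'$ correspond to the subgroups of $\Z/\gamma\times\Z/\gamma n$. Their number is
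$$\sum_{i\mid\gamma,\ i'\mid\gamma n}(i,i')\le\sigma(\gamma)\tau(\gamma)\tau(n).$$
Split each $m_i$ into dyadic ranges and the value zero, and apply Lemma \ref{div} to $m/\gamma$ and $\bv/\gamma$. A non-zero coordinate $m_i$ contributes $A_1/\gamma$, and a zero coordinate contributes $O(N)$. Since $m\ne0$, the frequencies not parallel to $\bv$ give in total
$$\ll\frac{V\Delta\LL^K}{A_1}\sum_{\gamma\ll U_2}\sigma(\gamma)\tau(\gamma)\frac{A_1N}\gamma\cdot\frac{U_2}\gamma(1+U_3)
\ll V\Delta N\LL^KU_2(U_1+U_3)\ll\delta^2V\Delta N^2\LL^K .$$

The frequencies parallel to $\bv$ replace the sum over $u_1$ by an integral, multiplied by the density of those $u_1$ for which $w$ is primitive. This density is zero unless $v$ is primitive. For primitive $v$, now with $\gamma=(v_2,v_3)$, inspection of each prime shows that it equals
$$\sum_{r\mid(\gamma,u_2,u_3)}\mu(r)\sum_{d\mid a,\ (d,\gamma)=1}\frac{\mu(d)}d .$$
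The integral is $\sum_nI_n(a)\ee(nx)$, where
$$I_n(a)=\frac1{|v_2|}\int W(w)\sqrt{abc}\,\Phi_n(v_w)\,dc,\qquad b=-\frac{av_1+cv_3}{v_2}.$$
The first derivatives of $\Phi$ have bounded variation in $x$. So, with $H=\kappa V_1\Delta A_3/U_2$,
$$\sup|I_n|\ll H\langle n\rangle^{-2},\qquad\operatorname{Var}I_n\ll H\langle n\rangle^{-1}.$$

\emph{2. Summation over $\bu$.} Write $\bv=\gamma\bv'$ and choose $\bu'$ with $\bv'\wedge\bu'=1$. Put $\vartheta=u_2'/v_2'$, so that $\vartheta\equiv-\overline{v_3'}/v_2'\pmod1$. Then $\bu=k\bu'+i\bv'$ with $k\ge1$ and $i\bmod\gamma$, and we have $a=\gamma k$ and $x=(k\vartheta+i)/\gamma$. Summing over $i$, we find that $v$ contributes
\begin{equation}\label{vsum}
\sum_{r\mid\gamma}\mu(r)\frac\gamma r\sum_{(d,\gamma)=1}\frac{\mu(d)}d\sum_{n\in\Z}\sum_{k\ge1}I_{n\gamma/r}(\gamma rdk)\,\ee(ndk\vartheta).
\end{equation}

For $n=0$, replace the sum over $k$ by an integral. As
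$$\sum_{r\mid\gamma}\frac{\mu(r)}{r^2}\sum_{(d,\gamma)=1}\frac{\mu(d)}{d^2}=\frac1{\zeta(2)},$$
this gives $I(v)/\zeta(2)+O(H\sigma(\gamma)\LL)$. The sum of $\sigma(\gamma)$ over $\bv$ is $\ll U_2(U_2+U_3)\LL^K$.

If $nd\vartheta\notin\Z$, partial summation bounds the term $(r,d,n)$ of \eqref{vsum} by $H/(|n|d\,\|nd\vartheta\|)$. In this paragraph $\|\cdot\|$ is the distance to the nearest integer. The sum of $\|nd\vartheta\|^{-1}$ over a system of residues $v_3'\bmod v_2'$ is $O(|v_2'|\LL)$. Summing over $\bv'$ therefore gives $O(U_2(U_2+U_3)\LL/\gamma^2)$, and the sums over $n,d,r,\gamma$ cost $\LL^K$.

By \eqref{U} there are $O(U_1+U_3)$ values of $v_1$. So these two kinds of error total
$$\ll HU_2(U_1+U_3)(U_2+U_3)\LL^K=\kappa V_1\Delta\,\delta^2(A_1+A_3)(A_2+A_3)\LL^K .$$

There remain the terms with $n\ne0$ and $v_2'\mid nd$. They are absent if $\Phi$ does not depend on $x$. Each is trivially $O(HA_1/(\gamma nd)^2)$, and for a given $v$ their sum is $O(HA_1\tau(|v_2|)^2/v_2^2)$. Summing over $v$ and using $U_2\gg1$, we get
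$$\ll HA_1\frac{(U_2+U_1)(U_2+U_3)}{U_2}\LL^K=\kappa V_1\Delta(A_1+A_2)(A_3+A_2)\LL^K .\qedhere$$
\end{proof}

\begin{Le}\label{crude}
Under the same hypotheses, $E(\Phi^\sharp,W)\ll V\Delta N^2\LL^K$.
\end{Le}
\begin{proof}
Put $\Psi=\Phi(\cdot,x)$ for a fixed $x$; we integrate over $x$ at the end. We claim that
\begin{equation}\label{Q}
\sum_{v\in\Z^3}I(v)=\int_{\R^3}I(v)\,dv+O(V\Delta N^2\LL^K),
\end{equation}
also at scales $N^{-K}\le\delta<N^{-3}$.

For real $\bv$, Poisson summation in $v_1$ gives
$$\sum_{v_1}I(v)-\int I(v)\,dv_1=\int\sum_{k\ne0}\hat g(k\bv/a)\frac{da}a ,$$
where $\hat g$ satisfies \eqref{ghat}. Here $g=0$ unless $\max(|v_2|/U_2,|v_3|/U_3)\asymp1$. Both the sum of $\omega_i(kv_i)$ over $0<|v_i|\ll U_i$ and the corresponding integral are $O(A_1\LL/|k|)$, while $\omega_i(0)\ll N$. So the sum over $v_1$ may be replaced by an integral with error $O(V\Delta N^2\LL^K)$, whether $v_2$ and $v_3$ are summed or integrated. The same holds for $v_2$. It also holds for $v_3$, where the factor $\kappa$ comes from the outer integral over $c$. This proves \eqref{Q}.

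The integral in \eqref{Q} equals $\int\Psi\,d\xi\int W\sqrt{abc}\,dw$. Also, $I(rv)$ is $1/r$ times the integral $I(v)$ formed with $\Psi(r\,\cdot)$. M\"obius inversion over $r\le N^2$ now gives
$$\PP(\Psi,W)=\frac{\int\Psi\,d\xi}{\zeta(2)\zeta(3)}\int W\sqrt{abc}\,dw+O(V\Delta N^2\LL^K).$$
Combine this with Lemma \ref{dens} and \eqref{prim}.
\end{proof}

\begin{Sl}\label{bulk}
Let $2\le P\le N$ and let $\phi$ be supported in $X_P$. Suppose that, as a function of bases of norm $O(P)$, it is tame with complexity and Lipschitz constant at most $P^K$. Then for a block of width $\kappa$,
$$E(\phi,W)\ll P^K(\sup|\phi|+\kappa)\Delta N^2\LL^K .$$
\end{Sl}
\begin{proof}
Every vector of $\Pi$ has two coordinates of size at least $\|\xi\|/2$. So there is a tame partition of unity $\sum\chi_i=1$ on $1/P\le\|\xi\|\le2$ consisting of non-negative test functions of index $1$ or $2$. By Minkowski's theorem, $\Sigma=\sum\chi_i^\sharp\ge1$ on $X_P$. Apply Lemma \ref{crude} to the test functions $\phi\chi_i/\Sigma$.
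\end{proof}

\section{Division of the problem into cases}

Let $W^\square$ be the indicator of $[\frac12,A]\times[\frac12,B]\times[\frac12,C]$, altered within $N^{-100}$ of the faces so that it becomes Lipschitz and keeps its values at integer points. The alteration changes all densities negligibly. A smooth dyadic partition writes $W^\square$ as a sum of $O(\LL^3)$ blocks with $\sum\Delta\ll\sqrt{ABC}$. By Lemma \ref{cov}, $F=S(\rho,W^\square)$.

Fix a piecewise polynomial function $\chi$ with a large number of continuous derivatives, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $2\le P\le\DD$ write $\rho=\rho_1+\rho_2+\rho_3$, where
$$\rho_1(L)=\sums_{\xi\in L}\frac{\chi(P\|\xi\|)}{2\|\xi\|},\qquad
\rho_2(L)=\frac12\sums_{\xi\in L}\chi(P\|\xi\|)\Big(\rho(L)-\frac1{\|\xi\|}\Big).$$
At most one pair $\pm\xi$ contributes to these sums. So $\rho_3$ is supported in $X_{2P}$, and by Lemma \ref{cov} it satisfies the hypotheses of Corollary \ref{bulk}. We call $E(\rho_1+\rho_2,W^\square)$ the \emph{sum of the first type}.

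To treat $\rho_3$ we introduce parameters $1/N\le\kappa\le\epsilon\le1/P$. By Corollary \ref{bulk}, the blocks with $\min A_i<\epsilon N$ contribute
\begin{equation}\label{skew}
\ll P^K\epsilon^{1/2}N^{7/2}\LL^K .
\end{equation}
In each remaining block write $W_i=W_i'+W_i''$. Here $W_i'$ is smooth, with $j$-th derivative $O((\kappa A_i)^{-j})$, and $W_i''$ is supported in an interval of length $\kappa A_i$ at the end of the side of the box. Multiply out. The products containing some $W_i''$ give the \emph{sums of the second type}. The product $W_1'W_2'W_3'$ gives a \emph{sum of the third type}.

\section{The sum of the first type}

For $\Re s>2$ put $z=(1+s)/2$ and
$$\mathcal Z(s)=\sum_v\int_0^A\!\!\int_0^B\!\!\int_0^C\frac{(abc)^z}{(\max_i|w_iv_i|)^s}\,\delta_0(v\cdot w)\,dw,$$
where $v$ runs over the integer vectors off the coordinate axes.

\begin{Le}\label{zeta}
Let $\frac12\le A,B,C\le N$. The function $\mathcal Z$ continues to $-1<\Re s<3$, with polynomial growth on vertical lines. Its only pole there is at $s=2$, and it is simple with residue $\frac{16}9(ABC)^{3/2}$. Moreover $\mathcal Z(1)=2\zeta(2)^2\CC(A,B,C)$, and
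$$\mathcal Z(s)\ll\langle s\rangle^K(ABC)^{(1+\sigma)/2}N^{2-\sigma}\LL\qquad(-\tfrac12\le\sigma=\Re s\le1).$$
\end{Le}
\begin{proof}
Implied constants in this proof may depend polynomially on $s$. Up to sign and cyclic permutation, $v=(k,-m,-n)$ with $k\ge1$ and $m,n\ge0$. The vectors with $mn=0$ occur twice. In the variables $q=mb$, $r=nc$, $p=ka=q+r$ we obtain
\begin{equation}\label{Zint}
\mathcal Z(s)=2(ABC)^z\sum_{\rm cyc}\int_0^\infty p^{-s}h_z(p/A)D(p)\,dp,\qquad h_z(x)=x^z\sum_{k\ge x}k^{-z-1}.
\end{equation}
Here $D$ is the density on $(0,\infty)$ of the convolution $\mathfrak m_B*\mathfrak m_C$, where
$$\mathfrak m_B=\frac B{2(z+1)}\delta_0+h_z(q/B)\,dq\qquad(q\ge0).$$
For $z=1$ we have $h_z=h$ and $D=D_{B,C}$.

Write $\mathfrak m_B=dq/z+d\nu_B$, where $\nu_B(q)=B\nu(q/B)$ and
$$\nu(x)=\frac1{2(z+1)}+\int_0^x\Big(h_z-\frac1z\Big).$$
Let $\mathsf B_1,\mathsf B_2$ be the periodic Bernoulli functions. The identity $\int_0^xh_z=(\lfloor x\rfloor+xh_z(x))/(z+1)$ and the Euler--Maclaurin formula give, for non-integral $x>1$,
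\begin{equation}\label{nu}
h_z(x)-\frac1z=\frac{\mathsf B_1(x)+(z+1)\nu(x)}x,\qquad\nu(x)=\frac{\mathsf B_2(x)}{2x}+O(x^{-2}).
\end{equation}
In particular $\nu_B(q)\ll N^2/(N+q)$ and $\nu_B'(q)\ll N/(N+q)$ for $q>0$.

Now $D=p/z^2+(\nu_B+\nu_C)/z+R$, where $R$ is the density of $d\nu_B*d\nu_C$. For $p\ge N$,
$$\int_p^\infty\nu_B\ll\frac{N^3}p,\qquad R(p)\ll\frac{N^2}p\log\frac{2p}N,\qquad
\int_p^\infty R=-\int_{[0,p]}\nu_B(p-r)\,d\nu_C(r)\ll\frac{N^3}p\log\frac{2p}N .$$
Together with \eqref{nu}, this shows that for $p\ge N$
$$h_z(p/A)D(p)=\frac p{z^3}+\frac A{z^2}\mathsf B_1(p/A)+R_1(p),\qquad\int_p^\infty R_1\ll\frac{N^3}p\log\frac{2p}N .$$
The first term contributes $N^{2-s}/(z^3(s-2))$ to the integral over $p\ge N$ in \eqref{Zint}. Integrate by parts twice in the second term and once in the third. Their contributions are then holomorphic for $\sigma>-1$, and are $O(N^{2-\sigma})$ for $\sigma\ge-\frac12$.

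For $p\le N$ we have $h_z(p/A)D(p)\ll N\min(1,(p/A)^{\Re z})$. So this part of the integral is holomorphic for $\sigma<3$, and is $O(N^{2-\sigma}\LL)$ for $-\frac12\le\sigma\le1$. At $s=1$ the continued integral equals $J(A;B,C)$.
\end{proof}

\begin{Le}\label{first}
The difference $E(\rho_1+\rho_2,W^\square)-\CC(A,B,C)$ is
$$\ll P^K\sqrt{ABC}\,N^2\LL^K,\qquad\text{and also}\qquad\ll N^{7/2}\LL^K\Big(\frac1P+\frac{P^K}\DD\Big).$$
\end{Le}
\begin{proof}
Split $\rho_1$ and $\rho_2$ into dyadic scales $\delta\ll1/P$. The scales below $N^{-3}$ meet no lattice $L_w$, contribute nothing to the densities, and have negligible mean.

By Lemma \ref{cusp}, each scale of $\rho_2$ is a sum of $O(1)$ test functions with $V_1\ll\delta$. For this, note that $\min(qx,r(1-x))$ vanishes when $qr=0$, so it extends by zero outside its sector to a Lipschitz function. Lemma \ref{crude} gives
$$E(\rho_2,W^\square)\ll\sqrt{ABC}\,N^2\LL^K/P .$$

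Each scale of $\rho_1$ is a sum of $O(1)$ test functions that do not depend on $x$ and have $V_1\ll1/\delta$. By Lemma \ref{dens}, $S(\rho_1,W^\square)$ differs by the same amount from $\PP(\Psi,W^\square)$, where $\Psi=\psi(\|\xi\|)$ and $\psi(t)=\chi(Pt)/2t$.

The Mellin transform $\tilde\psi$ has a single pole, at $s=1$, with residue $\frac12$. Also $\int\Psi\,d\xi=6\tilde\psi(2)$. For the box $[0,A]\times[0,B]\times[0,C]$, M\"obius and Mellin inversion give
\begin{align*}
\PP&=\frac1{\zeta(2)}\sum_r\frac{\mu(r)}r\,\frac1{2\pi i}\int_{(5/2)}\tilde\psi(s)\mathcal Z(s)r^{-s}ds\\
&=\frac{\bar\rho_1}{\zeta(3)}\int\sqrt{abc}\,dw+\CC(A,B,C)+\frac1{\zeta(2)}\sum_r\frac{\mu(r)}rQ(r).
\end{align*}
Here $Q(r)$ is the same contour integral taken over $\Re s=\frac12$ or, equally, over $\Re s=-\frac12$. By Lemma \ref{zeta}, with $r_0=\sqrt{ABC}/N$,
$$Q(r),\ rQ'(r)\ll P^K\LL\sqrt{ABC}\,N^2\min(r/r_0,\,r_0/r)^{1/2}.$$
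Trivial summation gives the first bound of the lemma. The estimate for $Q$ remains true when $ABC$ is replaced by $N^3$ throughout. Sum trivially over $r\le N^{1/4}$, and use \eqref{mob} with partial summation for larger $r$. This gives the second bound.

We pass to the lower limits $\frac12$ by inclusion and exclusion. A box with a side $\frac12$ has $\CC\ll N\LL\max(AB,BC,CA)$ by Lemma \ref{zeta}, which is admissible. Finally apply \eqref{prim}, noting that $\bar\rho_1\ll1/P$.
\end{proof}

\section{Sums of the second type}

\begin{Le}\label{second}
Let $W$ be a block of width $\kappa$ with all $A_i\ge\epsilon N$. Then
$$E(\rho_3,W)\ll N^{7/2}\LL^K\big(P^K\epsilon+\epsilon^{-K}(\kappa^{1/2}+N^{-1/8})\big).$$
\end{Le}
\begin{proof}
Let $\phi$ be the average of the translates $L\mapsto\rho_3(\beta L)$, $\beta\in SL(\Pi)$, against a smooth bump supported within $\epsilon/10$ of the identity. Corollary \ref{bulk} applies to each difference $\rho_3-\rho_3\circ\beta$, whose supremum is $O(P^K\epsilon)$. Thus $E(\rho_3-\phi,W)\ll P^K\epsilon N^{7/2}\LL^K$.

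The function $\phi$ is smooth, and its derivatives of bounded order are $O(\epsilon^{-K})$. To estimate $E(\phi,W)$, permute the variables so that the short interval belongs to $a$. Identify $\Pi$ with $\R^2$ by the last two coordinates, and put $\beta_t=\operatorname{diag}(\sqrt{b/c},\sqrt{c/b})$ for $t=(b,c)$. A primitive $w$ lies in $\{a\}\times a\Lambda^*$ for exactly one lattice $\Lambda\subset\Z^2$ with cyclic quotient of order $a$, and then $L_w=\beta_t\Lambda/\sqrt a$. Apply \eqref{poisson} to
$$g(t)=W\sqrt{abc}\,(\phi-\bar\phi)(\beta_t\Lambda/\sqrt a).$$
Integration by parts gives $\hat g(m/a)\ll\epsilon^{-K}N^{7/2}\langle m_2\rangle^{-1}\langle m_3\rangle^{-1}$.

For $m\ne0$, at most $\sigma(d)\sum_{r\mid(q,m_2,m_3)}r$ lattices $\Lambda$ have $m\in\Lambda_q$. So for each $a$ the non-zero frequencies contribute $O(\epsilon^{-K}N^{5/2}\tau(a)^3\LL^2)$. By Cauchy's inequality their total is $O(\epsilon^{-K}\kappa^{1/2}N^{7/2}\LL^K)$.

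The zero frequency contributes
$$\iint W_2(b)W_3(c)\sqrt{bc}\sum_a\frac{W_1(a)}{\sqrt a}\frac{\varphi(a)}aT_a^*(\phi-\bar\phi)(\beta_t\Z^2)\,db\,dc .$$
By Lemma \ref{hecke}(b) and partial summation, this is $O(\epsilon^{-K}N^{5/2}(\kappa N+N^{7/8}))$.
\end{proof}

\section{Sums of the third type}

\begin{Le}\label{third}
There is an absolute constant $c_2>0$ with the following property. If $Z=1/\kappa\le\DD^{c_2}$, then every sum of the third type is $O(N^{7/2}\LL^K\DD^{-c_2})$.
\end{Le}
\begin{proof}
\emph{1. Passage to matrices.} Write a pair $v,u\in\R^3$ as $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, where $\alpha_i=(v_i,u_i)\in\R^2$. If $w=v\times u$ is positive, then $v_w,u_w$ form a basis of a lattice $L(\alpha)\in X$. This basis depends only on the directions $\theta_i$ of the $\alpha_i$.

Choose a smooth function $\varpi$ of a basis whose sum over the positively oriented bases of any $L\in X_{2P}$ is $1$. We may assume that its support and its derivatives are bounded by $Z^K$. Put
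$$H(\alpha)=\omega(\alpha)\Gamma(\theta),\qquad\omega=W(Nw)\sqrt{abc}\,\varpi(v_w,u_w),\qquad\Gamma=\rho_3(L(\alpha)).$$
On the support of $\omega$ we have $|\alpha|\le Z^K$ and $w_i\ge Z^{-K}$, and its derivatives are $O(Z^K)$. By Lemma \ref{cov}, $\Gamma$ is Lipschitz there, and it is $C^2$ outside at most $Z^K$ \emph{walls} $\ell(\alpha)=0$. Each $\ell$ is a non-zero trilinear form with integer coefficients. All these bounds are $O(Z^K)$.

Both $H$ and its gradient are sums of products of a smooth function and a bounded function of $\theta$. Integrate by parts in the radii $|\alpha_i|$, and use $\int\langle\xi_i\cdot\theta_i\rangle^{-2}d\theta_i\ll\langle\xi_i\rangle^{-1}$. This gives
\begin{equation}\label{Hhat}
\hat H(\xi)\ll Z^K\langle\xi\rangle^{-1}\prod_{i=1}^3\langle\xi_i\rangle^{-1},\qquad\xi\in(\R^2)^3 .
\end{equation}
The same bound holds for $\xi\cdot\nabla\hat H$, because $\Gamma$ is invariant under dilations.

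An integral $w$ is primitive exactly when the $\alpha_i$ generate $\Z^2$. We use the M\"obius function on sublattices $M\subset\Z^2$ \cite{Ha}. If $M=lM_0$, where $\Z^2/M_0$ is cyclic of order $n$ and $nl$ is squarefree, then $\mu(M)=\mu(n)l$. Otherwise $\mu(M)=0$. Writing $d$ for the index of $M$, we have
\begin{equation}\label{SM}
S(\rho_3,W)=N^{9/2}\sum_M\frac{\mu(M)}{d^3}\Sigma(M),\qquad\Sigma(M)=\frac{d^3}{N^3}\sum_{\alpha\in M^3}H\Big(\frac\alpha{\sqrt N}\Big).
\end{equation}
Checking one prime at a time, we find that for any compactly supported or rapidly decaying function $\Theta$,
\begin{equation}\label{eis}
\sum_{[\Z^2:M]=d}\mu(M)\sums_{\eta\in M^*}\Theta(\eta)=\sum_{rk=d}\mu(r)\mu(k)k\sums_{j\in\Z^2}\Theta(j/r).
\end{equation}
This also holds with $|\mu|$ in place of $\mu$ throughout. Similarly,
$$m(d):=\sum_{[\Z^2:M]=d}\mu(M)=\sum_{rk=d}\mu(r)\mu(k)k,\qquad\sum_d\frac{m(d)}{d^3}=\frac1{\zeta(2)\zeta(3)}.$$

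In the notation of Section 4 we have $dv\,du=dw\,d\xi\,dx$. Hence $N^{9/2}\hat H(0)=\zeta(2)\bar\rho_3\int W\sqrt{abc}\,dw$. Since $W$ is smooth, Poisson summation improves the remainder in \eqref{prim} to $O(Z^KN^{5/2})$. It therefore suffices to prove that
\begin{equation}\label{goal}
\sum_M\frac{\mu(M)}{d^3}\big(\Sigma(M)-\hat H(0)\big)\ll N^{-1}\LL^K\DD^{-c_2}.
\end{equation}
Let $Y$ be a small power of $\DD$, larger than a suitable power of $Z$.

\emph{2. The range $d>N/Y$.} By \eqref{mob}, $\sum_{d\le x}m(d)\ll x^2/\DD$ for $x\ge\sqrt N$. So the terms with $\hat H(0)$ contribute $O(Z^KY/(N\DD))$ to \eqref{goal}.

Now express $\alpha\in M^3$ in a basis of $M$. The two columns then span a lattice in $\Z^3$ with positive normal vector $w'=w/d\ll Y$. There are $O(Y^K)$ such lattices. Each determines a point $L'\in X_{Y^K}$, and contributes to $S(\rho_3,W)$ the amount
$$\sqrt{a'b'c'}\sum_{d=nl^2>N/Y}\mu(n)\mu^2(nl)\,l\,d^{3/2}W(dw')\,T_n\rho_3(L').$$
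Apply Lemma \ref{hecke}(a). The main term carries the coefficient $m(d)$ and is $O((ZY)^KN^{7/2}/\DD)$ by partial summation. The remainder is $O((ZY)^KN^{7/2-c_0})$. So this range contributes $O((ZY)^KN^{-1}\DD^{-c_0})$ to \eqref{goal}.

\emph{3. Poisson summation for $d\le N/Y$.} Split this range dyadically, with $N^{1/100}$ as one of the endpoints. In the range $d\asymp N/R^2$ put $T=R^{3/2}$. Let $H_T$ be the convolution of $H$ with an even smooth bump of integral $1$ and width $1/T$. Since $T\gg Y^{3/4}$, the support of $H_T$ has the same properties as that of $H$. Put
$$\Theta(\eta)=\sum_{n\in\Z^3\setminus0}\hat H_T(n_1\eta,n_2\eta,n_3\eta).$$
By Poisson summation, $\hat H(0)+\Theta(\eta)$ is a multiple of the integral of $H_T$ over the set where all $\eta\cdot\alpha_i$ are integers. If $|\eta|<Z^{-K}$, the points of this set with $|\alpha|\le Z^K$ have $w=0$. Then $\Theta(\eta)=-\hat H(0)$. Together with \eqref{Hhat}, this gives
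\begin{equation}\label{Theta}
\Theta(\eta),\ \eta\cdot\nabla\Theta(\eta)\ll Z^K\langle\eta\rangle^{-2}\langle\eta/T\rangle^{-2}.
\end{equation}

Let $\lambda\le\lambda_2$ be the successive minima of $\mathcal M=\sqrt NM^*$, so that $\lambda\lambda_2\asymp R^2$. We claim that
\begin{equation}\label{rank}
\Sigma(M)=\hat H(0)+\frac12\sums_{\eta\in\mathcal M}\Theta(\eta)+O\Big(\frac{Z^K\LL^K}{R^{3/2}(1+\lambda)}\Big).
\end{equation}
For $y\ge\lambda_2$ the lattice $\mathcal M$ has $O(y^2/R^2)$ points of length at most $y$. Hence
\begin{equation}\label{tail}
\sum_{\eta\in\mathcal M,\ |\eta|\ge\lambda_2}|\eta|^{-2}\langle\eta/T\rangle^{-2}\ll\LL R^{-2}.
\end{equation}

Suppose first that $\lambda<Z^{-K}$, and let $\eta_1$ be a shortest vector. By the argument just given, $\Sigma(M)=0=\hat H(0)+\Theta(\eta_1)$. So \eqref{rank} follows from \eqref{Theta} and \eqref{tail}.

Now suppose that $\lambda\ge Z^{-K}$. We have $H-H_T\ll Z^K/T$ within $O(1/T)$ of the walls, and $H-H_T\ll Z^K/T^2$ elsewhere. The lattice $(M/\sqrt N)^3$ has a fundamental cell of diameter $O(1/\lambda)$, and $1/T\ll1/\lambda$. In a ball of radius $Z^K$, the $O(1/\lambda)$-neighbourhood of a wall has volume $O(Z^K/(1+\lambda))$ \cite{Wo}. So replacing $H$ by $H_T$ changes $\Sigma(M)$ by an admissible amount.

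After this replacement $\Sigma(M)$ becomes $\sum_{\xi\in\mathcal M^3}\hat H_T(\xi)$. The triples of rank $0$ and $1$ give the main terms of \eqref{rank}. In a triple of rank $2$, the longest vector has length at least $\lambda_2$, and another vector is non-zero. Moreover
$$\sum_{0\ne\eta\in\mathcal M}\langle\eta\rangle^{-1}\langle\eta/T\rangle^{-2}\ll\frac\LL\lambda+\frac T{R^2}\ll Z^K\LL\Big(\frac1{1+\lambda}+R^{-1/2}\Big).$$
By \eqref{Hhat} and \eqref{tail}, these triples contribute $O(Z^K\LL^3R^{-2}((1+\lambda)^{-1}+R^{-1/2}))$. Since $\lambda\ll R$, this proves \eqref{rank}.

By \eqref{eis} with absolute values, the lattices in our dyadic range with $\lambda\le y$ satisfy
$$\sum\frac{|\mu(M)|}{d^3}\ll\sum_{rk\asymp N/R^2}\frac1{r^3k^2}\cdot\frac{y^2r^2}N\ll\frac{y^2}N .$$
Thus $\sum|\mu(M)|d^{-3}(1+\lambda)^{-1}\ll R/N$. The remainders in \eqref{rank} therefore contribute $O(Z^K\LL^KY^{-1/4}/N)$ to \eqref{goal}.

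\emph{4. The terms of rank one.} By \eqref{eis}, each dyadic range contributes half of
\begin{equation}\label{one}
\sum_{rk\asymp N/R^2}\frac{\mu(r)\mu(k)}{rk^2}\,\Xi(r),\qquad\Xi(r)=\frac1{r^2}\sums_{j\in\Z^2}\Theta\Big(\frac{\sqrt N}rj\Big).
\end{equation}
By \eqref{Theta}, both $\Xi(r)$ and $r\Xi'(r)$ are $O(Z^K\LL/N)$. If $rk>N^{1/100}$, then either $k>N^{1/200}$ and we sum trivially, or $r>N^{1/200}$ and we use \eqref{mob}. In both cases we get $O(Z^K\LL^K/(N\DD))$.

For $rk\le N^{1/100}$ we shall show that
\begin{equation}\label{const}
N\Xi(r)=\Xi_0+O(Z^KN^{-1/5}),
\end{equation}
where $\Xi_0\ll Z^K$ depends on neither $r$ nor $R$. By \eqref{mob}, $\sum_{rk\le N^{1/100}}\mu(r)\mu(k)/(rk^2)\ll1/\DD$. So these ranges also contribute $O(Z^K\LL^K/(N\DD))$ in total.

Put $s=\sqrt N/r$. Then $s\ge N^{0.49}$ and $s/T\ll N^{-0.24}$. By \eqref{Hhat}, the terms of $\Theta(sj)$ with at least two non-zero $n_i$ sum to $O(Z^K|sj|^{-3})$, which is admissible. The terms with only $n_1\ne0$ contribute $2s^2\sum_{j\ne0}\hat H_T(sj,0,0)$ to $N\Xi(r)$, and similarly for $n_2$ and $n_3$. It is enough to prove that
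\begin{equation}\label{kink}
|sj|^2\hat H(sj,0,0)=\gamma(j)+O(Z^Ks^{-1/2}),
\end{equation}
where $\gamma(j)\ll Z^K$ is independent of $s$ and is supported on at most $Z^K$ lines through the origin. Indeed, the Fourier transform of the bump is $1+O(s|j|/T)$ and decays rapidly for $|j|>T/s$. Dividing \eqref{kink} by $|j|^2$ and summing over $j$ then gives \eqref{const}.

Up to a constant factor, the left side of \eqref{kink} is the Fourier transform at $(sj,0,0)$ of the Laplacian of $H$ in $\alpha_1$. This Laplacian is a sum of smooth functions multiplied either by bounded functions of $\theta$ or by $\partial^2_{\theta_1}\Gamma$. For fixed $\theta_2,\theta_3$, the latter is a bounded function plus atoms of mass $O(Z^K)$ at the zeros of the forms $\ell(\cdot,\theta_2,\theta_3)$. Integration over $|\alpha_1|$ gives a factor $O(Z^K\langle sj\cdot\theta_1\rangle^{-2})$, which is independent of $s$ when $j\perp\theta_1$. The bounded functions thus contribute $O(Z^K/s)$. For the atoms there are two cases.
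\begin{enumerate}
\item Suppose that $\ell=\ell'(\alpha_1)\ell''(\alpha_2,\alpha_3)$. Then the atom lies in a fixed direction, spanned by an integer vector of length at most $Z^K$. Its contribution is independent of $s$ if $j$ is orthogonal to this vector, and is $O(Z^K/s)$ otherwise.
\item Suppose that $\ell$ does not factor in this way. Its coefficients are integers, so the bilinear form $\ell(\theta_1,\cdot,\cdot)$ has norm at least $Z^{-K}$ for every $\theta_1$. The pairs $(\theta_2,\theta_3)$ for which the atom lies within $y$ of a given direction therefore have measure $O(Z^Ky^{1/2})$. These atoms contribute $O(Z^Ks^{-1/2})$.
\end{enumerate}
This proves \eqref{kink}.

Altogether, the left side of \eqref{goal} is
$$\ll N^{-1}\LL^K\big((ZY)^K\DD^{-c_0}+Z^KY^{-1/4}\big).$$
Take $Y$ to be a sufficiently small power of $\DD$, and then take $c_2$ sufficiently small.
\end{proof}

\section{Proof of the main results}

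\begin{proof}[Proof of Theorem \ref{T2}]
Take $P=2$. Lemma \ref{first} and Corollary \ref{bulk} give
$$E(\rho,W^\square)=\CC(A,B,C)+O(\sqrt{ABC}\,N^2\LL^K).$$
Comparison with Theorem \ref{T1} for cubes shows that $\bar\rho=8/\pi$. Hence $E(\rho,W^\square)=F-G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{skew} and Lemmas \ref{first}, \ref{second} and \ref{third}, if $1/\kappa\le\DD^{c_2}$ then
$$F-G-\CC\ll N^{7/2}\LL^K\Big(\frac1P+\frac{P^K}\DD+P^K\epsilon^{1/2}+\epsilon^{-K}(\kappa^{1/2}+N^{-1/8})+\DD^{-c_2}\Big).$$
Choose first $\epsilon=P^{-K_1}$ and then $\kappa=\epsilon^{K_2}$, with $K_1$ and $K_2$ large. Finally let $P$ be a small power of $\DD$. We obtain
$$F-G-\CC\ll N^{7/2}\LL^K\DD^{-c_0}.$$
The two choices of $\DD$ given after \eqref{mob} yield the two assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The first assertion follows from Theorem \ref{T3} by homogeneity. By \eqref{prim},
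$$G=\frac{64}{27\pi\zeta(3)}(ABC)^{3/2}+O(N^{7/2}),$$
which gives the formula for $F$. A covering triangle has area at least $1$, so $f\ge\sqrt{2abc}$. Hence $F(N,N,N)$ jumps by $\gg N^{7/2}$ at every large integer $N$, while the main terms are continuous in $N$.
\end{proof}

\section{Appendix}

We prove Remark \ref{R1}, using the notation of Lemma \ref{zeta} with $z=1$.

\begin{Le}
For $A\ge B\ge C$ we have $\CC(A,B,C)=\dfrac{A^2BC}{2\zeta(2)^2}\Big(\log\dfrac AB+O(1)\Big)$.
\end{Le}
\begin{proof}
By the proof of Lemma \ref{zeta}, the range $p\ge A$ contributes $O(A)$ to each of the three integrals $J$. For $p\le A$ use $h(x)\ll\min(1,x)$. Every term is then $O(A)$, except for
$$\frac A4\int_0^Ah(p/B)h(p/C)\frac{dp}p=\frac A4\Big(\log\frac AB+O(1)\Big).$$
This term occurs in both $J(B;C,A)$ and $J(C;A,B)$.
\end{proof}

\begin{Le}
We have $\CC(1,1,1)<-0.08$.
\end{Le}
\begin{proof}
Let $\Omega(y)$ be the mass of $[0,y]$ under $\mathfrak m_1*\mathfrak m_1$. Then $\int_0^yD_{1,1}=\Omega(y)-\frac1{16}$, and $\Omega(y)=y^2/2+O(1)$. Put $t_i=\sum_{k\ge i}k^{-2}$. Use $h(p)/p=\sum_{k\ge p}k^{-2}$ and $t_{y+1}=y^{-1}-\frac12y^{-2}+O(y^{-3})$, and let $y\to\infty$ through the integers. We get
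\begin{equation}\label{Jcube}
J(1;1,1)=-\frac14+\sum_{k\ge1}\frac1{k^2}\Big(\Omega(k)-\frac{k^2}2-\frac1{16}\Big).
\end{equation}

Put $x_i=i-\frac12$ and $d_i=1-x_it_i$. Telescoping shows that $1/x_i-1/(12x_i^3)<t_i<1/x_i$, that is, $0<d_i<1/(12x_i^2)$. On $(i-1,i)$ we have $h(x)=t_ix$ and $\mathfrak m_1[0,x]=(x_i+t_ix^2)/2$. Hence $\nu(k)=\frac14-\sum_{i\le k}d_i$. Since $\nu(k)\to0$, it follows that
$$\sum_id_i=\frac14,\qquad\nu(k)=\sum_{i>k}d_i\le\frac1{12k}.$$
Integrating over the unit intervals and symmetrising, we obtain
\begin{align*}
\Omega(k)&=\frac{k+\nu(k)}4+\sum_{i+j=k+1}\Big(\frac{t_ix_ix_j}2+\frac{kt_it_j}4\Big(x_ix_j-\frac1{12}\Big)\Big)\\
&=\frac{k^2}2+\Big(k+\frac14\Big)\nu(k)+\sum_{i+j=k+1}\Big(\frac{x_id_i}2-\frac{(1-d_i)(1-d_j)}{24x_i}\Big)+\frac12\sum_{i+j=k+1}x_id_id_j .
\end{align*}
In the last line, the second term is at most $5/48$. The third is at most $\sum(d_i+d_j)/(24x_i)\le1/24$. The fourth is at most $\frac12\cdot\frac16\cdot\frac14=1/48$. Thus
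$$\Omega(k)-\frac{k^2}2-\frac1{16}\le\frac5{48}.$$
By \eqref{Jcube}, $J(1;1,1)\le-\frac14+\frac5{48}\zeta(2)<-0.078$. Finally, $\CC(1,1,1)=3J(1;1,1)/\zeta(2)^2<-0.08$.
\end{proof}

\end{document}
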